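\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\tc}{\tilde c}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{\bf The minimum number of Hamiltonian subsets in graphs of given order and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:}
Kim, Liu, Sharifzadeh and Staden [{\it Proc. Lond. Math. Soc., 2017}] asked for the minimum number of Hamiltonian subsets in an $n$-vertex graph of average or minimum degree $d$. We prove that a connected graph whose blocks are cliques of two consecutive orders has the fewest Hamiltonian subsets among all graphs with the same numbers of vertices and edges. This answers the question for every average degree $d\ge3$, exactly when $d-1$ divides $n-2$ and up to an additive constant depending on $d$ otherwise. For minimum degree $d$, we show that the least possible number of Hamiltonian subsets per vertex is $2^{d+1}/(d+O(1))$, which answers a question of Perkins asymptotically.
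\end{minipage}
\end{center}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{Hamiltonian} if it is the vertex set of a cycle. Let $c(G)$ be the number of Hamiltonian subsets of $G$, so that $c(K_r)=2^r-\binom r2-r-1$. In 1981, Koml\'os conjectured that minimum degree at least $d$ forces $c(G)\ge c(K_{d+1})$. Tuza~\cite{Tuza} proved the bound $2^{d/2}$. Kim, Liu, Sharifzadeh and Staden~\cite{KLSS} proved the conjecture for large $d$, even for average degree, together with a stability theorem. These bounds do not grow with the order of $G$, and the same authors posed the following problem, whose second part they attribute to Perkins.

\begin{problem}[\cite{KLSS}]\label{prob}
Find the minimum of $c(G)$ over all $n$-vertex graphs with average degree, or with minimum degree, at least $d$. In particular, determine
\[
f(d):=\liminf_{n\to\infty}\ \min\{c(G)/n:\ |G|=n,\ \delta(G)\ge d\}.
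\]
\end{problem}

They observed that $d/2-1\le f(d)\le c(K_{d+1})/(d+1)$ and that the upper bound is not tight. Cambie, Gao and Liu~\cite{CGL} used sublinear expanders to bound $c(G)$ in terms of $n$ and the crux of $G$. In terms of $n$ and $d$ alone, their bound is $n2^{\Omega(d/\log^{16}d)}$. For dense regular graphs, see~\cite{DKM,LNWY}.

Our main result is a sharp bound in terms of the numbers of vertices and edges. It can be viewed as a counting counterpart of the Erd\H{o}s--Gallai theorem on long cycles~\cite{EG}, whose extremal graphs also have cliques as blocks.

\begin{theorem}\label{thm:main}
Let $r\ge2$ be an integer and $G$ be a graph with $n\ge2$ vertices and $m$ edges. Define real numbers $\alpha,\beta$ by
\[
n-1=\alpha(r-1)+\beta r,\qquad m=\alpha\binom r2+\beta\binom{r+1}2 .
\]
Then $c(G)\ge \alpha\, c(K_r)+\beta\, c(K_{r+1})$. For $r\ge3$, equality holds if and only if $G$ is connected and each of its blocks is $K_r$ or $K_{r+1}$.
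\end{theorem}

If $m\ge n-1$, then the choice $r=\lfloor 2m/(n-1)\rfloor$ makes $\alpha,\beta\ge0$, and the bound is attained whenever $\alpha$ and $\beta$ are integers. Otherwise it is attained up to an additive error of at most $2^{3r+1}$. To see this, take at most $\alpha$ blocks $K_r$ and at most $\beta$ blocks $K_{r+1}$, leaving between $r$ and $3r$ vertices unused. Put these vertices into one further complete block, and delete any surplus edges.

The bound in Theorem~\ref{thm:main} increases strictly with $m$, and for $r=d$ and $m=dn/2$ we have $\beta=1$. This gives the answer to Problem~\ref{prob} for average degree.

\begin{corollary}\label{cor}
Let $d\ge3$ be an integer. Every $n$-vertex graph $G$ with average degree at least $d$ satisfies
\[
c(G)\ge c(K_{d+1})+\frac{n-d-1}{d-1}\,c(K_d).
\]
Equality holds if and only if $G$ is connected, one block is $K_{d+1}$, and all other blocks are $K_d$.
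\end{corollary}

The first term is the bound of Koml\'os, and the second gives the dependence on $n$. In particular, the analogue of $f(d)$ for average degree is exactly $c(K_d)/(d-1)$. Our next result shows that $f(d)$ is asymptotically twice as large.

\begin{theorem}\label{thm:min}
For all sufficiently large $d$, every $n$-vertex graph $G$ with minimum degree at least $d$ satisfies $c(G)\ge n\,c(K_{d+1})/(d+1+10^5)$. Moreover,
\[
f(d)\le \frac{c(K_{d+1})}{d+2-O\big(\sqrt{(\log d)/d}\big)} .
\]
Consequently, $f(d)=2^{d+1}/(d+O(1))$.
\end{theorem}

We derive both theorems from a result on paths. For distinct vertices $x,y$ of $G$, let $p_G(x,y)$ be the number of vertex sets of $x$--$y$ paths in $G$. Let $h:\mathbb R\to(0,\infty)$ be the function that equals $2^j$ at each integer $j$ and is linear between consecutive integers. Note that $h(z)\ge2^z$.

\begin{theorem}\label{thm:path}
If $G$ is a $2$-connected graph with average degree $D$, then $p_G(x,y)\ge h(D-1)$ for any two distinct vertices $x,y$ of $G$.
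\end{theorem}

Complete graphs show that this is tight. Theorem~\ref{thm:path} is a counting analogue of Fan's theorem on long paths with prescribed ends~\cite{Fan}. The quantity $p_G(x,y)$ was estimated in~\cite{KLSS} for dense graphs of large degree.

Our strategy has a parallel in the work of Lin, Wang and Zhou~\cite{LWZ} on consecutive odd cycles, which builds on the admissible paths of Gao, Huo, Liu and Ma~\cite{GHLM}. If there is a cut-set of size two, they merge families of paths from its two sides. If the graph is $3$-connected, they remove a non-separating odd cycle, apply a theorem on paths with prescribed ends to what remains, and merge again. We merge families of vertex sets in place of sets of lengths, with Theorem~\ref{thm:path} in the role of the admissible path theorem. In the $3$-connected case, we remove a single vertex.

Section~\ref{sec:pre} collects notation and elementary lemmas. We prove Theorem~\ref{thm:path} in Section~\ref{sec:path}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorem~\ref{thm:min} in Section~\ref{sec:min}.

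\section{Notation and preliminaries}\label{sec:pre}

All graphs are finite and simple. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $d_G(v)$ or $d(v)$ for the degree of $v$. If $G$ is $2$-connected, then $2\le p_G(x,y)\le2^{|G|-2}$. If $v\ne y$ is a neighbor of $x$, then separating the sets that avoid $v$ from those that contain it gives
\begin{equation}\label{eq:rec}
p_G(x,y)\ge p_{G-v}(x,y)+p_{G-x}(v,y).
\end{equation}

Let $\{a,b\}$ be a cut-set of a $2$-connected graph $G$. A \emph{split} at $\{a,b\}$ is a pair of induced subgraphs $H_1,H_2$, each on at least three vertices, with $H_1\cup H_2=G$ and $V(H_1)\cap V(H_2)=\{a,b\}$. The vertices of $H_i-\{a,b\}$ are the \emph{inner} vertices of $H_i$. Both graphs $G_i:=H_i+ab$ are $2$-connected.

\begin{lemma}\label{lem:root}
Let $k\ge1$ be an integer and $z$ be a non-isolated vertex of a graph $K$. If all other vertices have degree at least $k$, then the paths starting at $z$, including the trivial one, have at least $2^k$ distinct vertex sets.
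\end{lemma}

\begin{proof}
We use induction on $|K|$. The case $k=1$ is clear, so let $k\ge2$ and let $v$ be a neighbor of $z$. Then $v$ is not isolated in $K-z$. If $v$ is the only neighbor of $z$, apply induction to $(K-z,v)$ with the same $k$, and prefix $z$ to each path. Otherwise, apply induction with $k-1$ to both $(K-v,z)$ and $(K-z,v)$, and prefix $z$ to the paths of the second family. The two families are disjoint, since only the sets of the second contain $v$.
\end{proof}

The function $h$ is convex and increasing, and $h(z+1)=2h(z)$. Its inverse $g$ is therefore concave and increasing, and $g(2z)=g(z)+1$. The next lemma governs the merging of two families of paths.

\begin{lemma}\label{lem:merge}
Let $n_i,p_i$ be integers with $2\le p_i\le2^{n_i-2}$ for $i=1,2$. Let $\varepsilon\in\{0,1\}$ and $P=p_1+p_2-1-\varepsilon$. Then
\[
n_1g(p_1)+n_2g(p_2)\le(n_1+n_2-2)g(P)+2\varepsilon .
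\]
\end{lemma}

\begin{proof}
Assume $p_1\ge p_2$, and put $u_i=g(P)-g(p_i)\ge0$. We must show that $n_1u_1+n_2u_2+2\varepsilon\ge2g(p_2)+2u_2$. Since $n_i\ge g(p_2)+2$, it suffices to show that
\[
g(p_2)(2-u_1-u_2)\le2u_1+2\varepsilon .
\]
By concavity, $g(p_1)+g(p_2)\le2g(P+1+\varepsilon)-2$. So it is enough to prove
\begin{equation}\label{eq:g}
g(p_2)\big(g(P+1+\varepsilon)-g(P)\big)\le u_1+\varepsilon .
\end{equation}
If $\varepsilon=0$, then $g(p_2)\le p_2-1=P-p_1$, and \eqref{eq:g} follows from concavity. If $\varepsilon=1$, choose the integer $j\ge0$ with $2^j<p_2\le2^{j+1}$. As $P\ge2p_2-2$, we have
\[
g(P+2)-g(P)\le g(2p_2)-g(2p_2-2)=g(p_2)-g(p_2-1)=2^{-j}.
\]
Since $g(p_2)\le j+1\le2^j$, this gives \eqref{eq:g}.
\end{proof}

For integers $r\ge2$, put
\[
\psi_r=\frac{2^r-2}{r-1},\qquad \Delta_r=\psi_{r+1}-\psi_r,\qquad \ell_r(t)=\psi_r+\Delta_r(t-r).
\]
Thus $\psi_2=2$, $\psi_3=3$, $\Delta_2=1$ and $\Delta_3=5/3$. The formula $\psi_r=2\ln2\int_0^12^{(r-1)z}\,dz$ shows that $\Delta_r$ is strictly increasing. Hence $\psi(t):=\max_{r\ge2}\ell_r(t)$ is convex, equals $\ell_r(t)$ on $[r,r+1]$, and equals $t$ for $t\le3$.

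\begin{lemma}\label{lem:num}
Let $D=r+\theta$, where $r\ge2$ is an integer and $0\le\theta<1$.
\begin{itemize}
\item[{\rm(i)}] $D\psi(D+1)-(D-1)\psi(D)\le h(D)$, with strict inequality if $\theta>0$.
\item[{\rm(ii)}] For $w\ge0$ we have $h(D)-h(D-w)\le4D\Delta_r\,w/(2+w)$, with strict inequality if $r\ge3$ and $w>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $r\psi_{r+1}-(r-1)\psi_r=2^r$, the left side of (i) equals
\[
(1-\theta)(2^r+\theta\Delta_r)+\theta\big(2^{r+1}-(1-\theta)\Delta_{r+1}\big)=h(D)-\theta(1-\theta)(\Delta_{r+1}-\Delta_r).
\]
This proves (i). For (ii), we first show that
\begin{equation}\label{eq:h}
h(D)-h(D-w)\le2^r(2+\theta)\frac{w}{2+w}.
\end{equation}
The left side is piecewise linear in $w$ and the right side is concave. So it suffices to check $w=0$, which is trivial, and the breakpoints $w=\theta+j$ for integers $j\ge0$. There \eqref{eq:h} is equivalent to $2(2+\theta)/(2+\theta+j)\le1+2^{-j}$, which follows from $6/(3+j)\le1+2^{-j}$.

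Next, $(r+2)\psi_r\le2^{r+1}$. This is checked directly for $r=2,3$, and follows from $r+2\le2(r-1)$ for $r\ge4$. Since $r\Delta_r=2^r-\psi_r$, we obtain $\Delta_r\ge2^r/(r+2)$. Finally, $4D-(r+2)(2+\theta)=(r-2)(2-\theta)$. Hence $2^r(2+\theta)\le4D\Delta_r$, strictly if $r\ge3$.
\end{proof}

Besides Menger's theorem and the Chernoff--Hoeffding bounds, we use only the following known result.

\begin{lemma}[P\'osa~\cite{Posa}]\label{lem:posa}
In a graph with $s\ge3$ vertices and minimum degree at least $(s+k)/2$, every matching with at most $k$ edges is contained in a Hamilton cycle.
\end{lemma}

\section{Proof of Theorem~\ref{thm:path}}\label{sec:path}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:path}}]
Let $G$ have $n$ vertices and $m$ edges. The assertion is equivalent to $2m\le n\big(1+g(p_G(x,y))\big)$. We use induction on $n$. The triangle gives equality, so let $n\ge4$.
\smallskip

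{\bf Case 1.} $G$ is not $3$-connected.
\smallskip

Take a split $H_1,H_2$ at a cut-set $\{a,b\}$. Let $\varepsilon=0$ if $ab\in E(G)$, and $\varepsilon=1$ otherwise. With $n_i=|G_i|$, we have $n=n_1+n_2-2$ and $m=e(G_1)+e(G_2)-1-\varepsilon$. We will choose two vertices in each $G_i$, joined in $G_i$ by paths on exactly $p_i$ vertex sets, such that
\begin{equation}\label{eq:sum}
p_G(x,y)\ge P:=p_1+p_2-1-\varepsilon .
\end{equation}
Then induction and Lemma~\ref{lem:merge} give
\[
2m\le n_1\big(1+g(p_1)\big)+n_2\big(1+g(p_2)\big)-2-2\varepsilon\le n\big(1+g(P)\big),
\]
as required. By symmetry, there are two subcases.
\smallskip

{\bf Case 1.1.} $x,y\in V(H_2)$.
\smallskip

Let $p_1=p_{G_1}(a,b)$ and $p_2=p_{G_2}(x,y)$. The $a$--$b$ paths of $H_1$ have $p_1-\varepsilon$ vertex sets. Every $x$--$y$ path of $G_2$ yields an $x$--$y$ path of $G$ with the same vertices in $H_2$: if it uses $ab$, replace this edge by an $a$--$b$ path of $H_1$. By Menger's theorem, some $x$--$y$ path of $G_2$ does use $ab$, and it yields $p_1-\varepsilon$ different sets. Thus $p_G(x,y)\ge(p_2-1)+(p_1-\varepsilon)$.
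\smallskip

{\bf Case 1.2.} $x$ is an inner vertex of $H_1$ and $y$ is an inner vertex of $H_2$.
\smallskip

Let $p_1=p_{G_1}(x,a)$ and $p_2=p_{G_2}(b,y)$. Let $X_a$ be a shortest $x$--$a$ path in $H_1-b$, and $X_b$ a shortest $x$--$b$ path in $H_1-a$. Similarly, let $Y_a$ be a shortest $a$--$y$ path in $H_2-b$, and $Y_b$ a shortest $b$--$y$ path in $H_2-a$.

For each of the $p_1$ sets, choose an $x$--$a$ path $Q$ of $G_1$ on that set. If $Q$ ends with the edge $ba$, extend $Q-a$ by $Y_b$. Otherwise extend $Q$ by $Y_a$. We obtain $x$--$y$ paths of $G$. Their vertex sets form a family $\mathcal F_1$ of size $p_1$, since $V(Q)$ is recovered by intersecting with $V(H_1)$ and adding $a$. In the same way, the $b$--$y$ paths $Q$ of $G_2$ give a family $\mathcal F_2$ of size $p_2$: if $Q$ begins with $ba$ we prefix $X_a$ to $Q-b$, and otherwise we prefix $X_b$ to $Q$.

A set in $\mathcal F_1\cap\mathcal F_2$ that avoids $b$ must be $V(X_a\cup Y_a)$, and one that avoids $a$ must be $V(X_b\cup Y_b)$. Now consider a set of $\mathcal F_1$ containing both $a$ and $b$. Its path $Q$ first reaches $b$, and then visits another inner vertex before $a$. So this set has more inner vertices of $H_1$ than $X_b$ has. A set of $\mathcal F_2$ containing both $a$ and $b$ has exactly as many as $X_b$ has. Hence $|\mathcal F_1\cap\mathcal F_2|\le2$, which proves \eqref{eq:sum} when $\varepsilon=1$.

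If $\varepsilon=0$, join $X_b$ to $Y_a$ by the edge $ba$. By the same comparison, the vertex set of this path is not in $\mathcal F_1$, and by symmetry it is not in $\mathcal F_2$. So \eqref{eq:sum} holds again.
\smallskip

{\bf Case 2.} $G$ is $3$-connected.
\smallskip

Suppose first that $x$ has a neighbor $v\ne y$ with $d(x)+d(v)\le n+D-1$. The graphs $G-v$ and $G-x$ are $2$-connected, and the mean of their average degrees is
\[
\frac{nD-d(x)-d(v)}{n-1}\ge D-1 .
\]
By \eqref{eq:rec}, induction and convexity, $p_G(x,y)\ge2h(D-2)=h(D-1)$.

Otherwise, each neighbor $v\ne y$ of $x$ has at least $d(x)+d(v)-n>D-1$ common neighbors with $x$, and hence at least $k:=\lfloor D\rfloor$. Let $K$ be a component of $G[N(x)]$ containing such a vertex $v$. Let $R$ be a shortest path from $K$ to $y$ in $G-x$, and let $z$ be its end in $K$; thus $z=y$ if $y\in V(K)$. The graph $K$ has at least two vertices, and all its vertices other than $z$ have degree at least $k$ in $K$. Every path in $K$ from $z$ ends at a neighbor of $x$, so together with $x$ and $R$ it forms an $x$--$y$ path. Lemma~\ref{lem:root} now gives $p_G(x,y)\ge2^k\ge h(D-1)$.
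\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It is convenient to count edges and vertices along with Hamiltonian subsets. For a graph $H$ and an integer $r\ge2$, put
\begin{align*}
\tc(H)&=c(H)+e(H)+|H|-1,\\
L_r(H)&=(|H|-1)\psi_r+\Delta_r\big(2e(H)-r(|H|-1)\big).
\end{align*}
The function $L_r$ is linear in $(|H|-1,e(H))$, and it agrees with $\tc$ on $K_r$ and $K_{r+1}$. So the inequality of Theorem~\ref{thm:main} says that $\tc(G)\ge L_r(G)$. If $G$ has $n\ge2$ vertices and $m$ edges, and $t=2m/(n-1)$, then $L_r(G)=(n-1)\ell_r(t)$ and $\max_rL_r(G)=(n-1)\psi(t)$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We prove the following by induction on $n=|G|\ge1$.
\begin{itemize}
\item[($\star$)] $\tc(G)\ge L_r(G)$ for all $r\ge2$. If $G$ is $2$-connected and is neither complete nor a cycle, then all these inequalities are strict.
\end{itemize}
For $n=1$ both sides vanish. Both sides are additive when two graphs are glued at one vertex. For a disjoint union of two graphs, $\tc$ gains an extra $1$, whereas $L_r$ gains $\ell_r(0)\le0$. Complete graphs and cycles satisfy $\tc(G)=(n-1)\psi(t)$.

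These remarks also show that ($\star$) implies the statement about equality. Indeed, for $r\ge3$ we have $\ell_r(t)=\psi(t)$ only when $r\le t\le r+1$, while $t=j$ for $K_j$ and $t<3$ for a cycle of length at least four.

So let $G$ be $2$-connected and neither complete nor a cycle. We must show that $\tc(G)>(n-1)\psi(t)$. Let $D=2m/n>2$, and from now on let $r=\lfloor D\rfloor$. Note that
\begin{equation}\label{eq:L}
L_r(H)=(|H|-1)\psi(D)+\Delta_r\big(2e(H)-D(|H|-1)\big).
\end{equation}

\begin{claim}\label{cl:target}
$(n-1)\psi(t)\le(n-2)\psi(D)+h(D)$, with strict inequality if $D\ne r$.
\end{claim}
\noindent\emph{Proof.}
Let $s=D/(n-1)\in(0,1]$, so that $t=D+s$. By convexity,
\begin{align*}
(n-1)\psi(t)-(n-2)\psi(D)&=\psi(D)+D\,\frac{\psi(D+s)-\psi(D)}{s}\\
&\le D\psi(D+1)-(D-1)\psi(D).
\end{align*}
Now apply Lemma~\ref{lem:num}(i).\hfill$\blacksquare$
\smallskip

It therefore suffices to prove that
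\begin{equation}\label{eq:goal}
\tc(G)\ge(n-2)\psi(D)+h(D),\quad\text{with strict inequality if }D=r .
\end{equation}
Let $\delta$ be the minimum degree of $G$.
\smallskip

{\bf Case 1.} $\delta\ge3$ and $G$ is not $3$-connected.
\smallskip

Take a split $H_1,H_2$ at a cut-set $\{a,b\}$, and let $e_0\in\{0,1\}$ be the number of edges between $a$ and $b$. Let $s_i=p_{G_i}(a,b)-1$. This is the number of vertex sets of $a$--$b$ paths of $H_i$ with an inner vertex. Since $G_i$ has average degree greater than $2$, Theorem~\ref{thm:path} gives $s_i\ge2$. It also gives $s_1+s_2+e_0=p_G(a,b)\ge h(D)/2$. Hence
\[
s_1s_2\ge2(s_1+s_2)-4\ge h(D)-2e_0-4 .
\]
Merging paths from the two sides produces $s_1s_2$ Hamiltonian subsets that lie in neither $H_i$. By \eqref{eq:L}, we have $L_r(H_1)+L_r(H_2)=n\psi(D)+2e_0\Delta_r$. So by induction,
\begin{align*}
\tc(G)&\ge\tc(H_1)+\tc(H_2)-e_0-1+s_1s_2\\
&\ge n\psi(D)+h(D)-5+e_0(2\Delta_r-3).
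\end{align*}
As $D\ge3$, we have $\psi(D)\ge3$ and $\Delta_r\ge5/3$. Thus \eqref{eq:goal} holds with strict inequality.
\smallskip

{\bf Case 2.} $\delta=2$ or $G$ is $3$-connected.
\smallskip

Let $v$ be a vertex of degree $\delta$, and put $\xi=D-\delta$ and $w=2\xi/\delta$. Let $\mathcal C$ consist of $\{v\}$, the vertex sets of the edges at $v$, and the Hamiltonian subsets containing $v$. Then $\tc(G)=\tc(G-v)+|\mathcal C|$.

\begin{claim}\label{cl:vertex}
$|\mathcal C|\ge\frac12\big(h(D)+h(D-w)\big)$.
\end{claim}
\noindent\emph{Proof.}
Let $u$ be a neighbor of $v$ of smallest degree. The vertex set of any $v$--$u$ path belongs to $\mathcal C$. So by Theorem~\ref{thm:path}, at least $h(D)/2$ members of $\mathcal C$ contain $u$. It remains to find $h(D-w)/2$ members avoiding $u$. If $\delta=2$, then $D-w=2$, and we can take $\{v\}$ and the other edge at $v$.

Now let $G$ be $3$-connected. Form $G'$ from $G-u$ by adding a new vertex $v'$ adjacent to $v$ and to all neighbors of $v$ in $G-u$. Then $G'$ is $2$-connected, with $n$ vertices and $m-d(u)+\delta$ edges. By the choice of $u$,
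\[
\delta\big(d(u)-\delta\big)\le\sum_{z\in V(G)}\big(d(z)-\delta\big)=n\xi ,
\]
so $G'$ has average degree at least $D-w$. Removing $v'$ from the vertex set of a $v$--$v'$ path of $G'$ leaves a member of $\mathcal C$ avoiding $u$. By Theorem~\ref{thm:path}, there are at least $h(D-w)/2$ such sets.\hfill$\blacksquare$
\smallskip

Since $w/(2+w)=\xi/D$, Claim~\ref{cl:vertex} and Lemma~\ref{lem:num}(ii) give
\begin{equation}\label{eq:C}
|\mathcal C|\ge h(D)-2\xi\Delta_r .
\end{equation}
By induction and \eqref{eq:L},
\begin{equation}\label{eq:Gv}
\tc(G-v)\ge L_r(G-v)=(n-2)\psi(D)+2\xi\Delta_r .
\end{equation}
Adding these proves the inequality in \eqref{eq:goal}.

Finally, suppose that $D=r$, so that $r\ge3$. If $\xi>0$, then \eqref{eq:C} is strict by Lemma~\ref{lem:num}(ii). If $\xi=0$, then $G$ is $r$-regular and hence $3$-connected. Thus $G-v$ is $2$-connected, and $2e(G-v)/(n-2)=r$. Equality in \eqref{eq:Gv} would make $G-v$ complete or a cycle, so $G-v=K_r$ and $G=K_{r+1}$, which was excluded. This proves \eqref{eq:goal} and the theorem.
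\end{proof}

\section{Proof of Theorem~\ref{thm:min}}\label{sec:min}

Throughout this section, $d$ is sufficiently large.

\subsection{The upper bound}

Let $k=\lceil(d+1)/2+\sqrt{d\ln d}\,\rceil$. Let $F$ be obtained from $K_{d+1}$ by deleting all edges inside a set $I$ of $k$ vertices. A Hamiltonian subset $S$ of $F$ satisfies $|S\setminus I|\ge|S\cap I|$, that is, $|S\setminus I|+|I\setminus S|\ge k$. For a uniformly random set $S$, the left side has distribution $\mathrm{Bin}(d+1,1/2)$. So Hoeffding's bound gives $c(F)\le2^{d+1}/d\le2c(K_{d+1})/d$.

At each vertex of $I$, attach a new block $K_{d+1}$. The resulting graph has minimum degree $d$, has $kd+d+1$ vertices, and has at most $(k+2/d)\,c(K_{d+1})$ Hamiltonian subsets. Taking disjoint copies shows that
\[
\frac{c(K_{d+1})}{f(d)}\ge\frac{kd+d+1}{k+2/d}=d+2-O\big(\sqrt{(\log d)/d}\big).
\]

\subsection{The lower bound}

Set
\[
M=10^5,\qquad\eta=10^{-4},\qquad\lambda=\frac{c(K_{d+1})}{d+1+M},\qquad\mu=M\lambda .
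\]
For integers $j$, let $\kappa(j)=0$ if $j\le0$, let $\kappa(1)=\mu$, and let $\kappa(j)=\lambda+\mu$ if $j\ge2$. Then $\kappa(i+j)\le\kappa(i)+\kappa(j)$ whenever $j\ge0$. For a graph $G$ with a root $x$, define
\[
\Phi(G,x)=\lambda(|G|-1)+\kappa\big(d_G(x)\big)-\sum_{v\ne x}\kappa\big(d-d_G(v)\big).
\]
If $\delta(G)\ge d$, then $\Phi(G,x)\ge\lambda|G|$. So the lower bound in Theorem~\ref{thm:min} follows by applying the next lemma to each component.

\begin{lemma}\label{lem:phi}
Every connected graph $G$ with a root $x$ satisfies $c(G)\ge\Phi(G,x)$.
\end{lemma}

\begin{proof}
Take a counterexample with $|G|+e(G)$ minimum, and let $n=|G|$. Since $\Phi$ vanishes on $K_1$ and $K_2$, we have $n\ge3$. Suppose that $G$ is the union of two smaller connected graphs $G'$ and $G''$ sharing only a vertex $z$, with $x\in V(G')$. The subadditivity of $\kappa$ gives $\Phi(G,x)\le\Phi(G',x)+\Phi(G'',z)$, contrary to minimality. So $G$ is $2$-connected. Moreover,
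\begin{equation}\label{eq:edge}
\text{every edge of $G$ has an end of degree at most $d$,}
\end{equation}
since otherwise deleting that edge leaves $\Phi$ unchanged.

Let $B$ be the set of vertices of degree less than $d$, and let $n'=|B\setminus\{x\}|$. Then
\begin{equation}\label{eq:ce}
c(G)<\Phi(G,x)\le\lambda(n+M-Mn').
\end{equation}
In particular, $n'<n/M+1$. If $n\le d$, then $n'=n-1$, which is impossible for $n\ge3$. Hence $n\ge d+1$ and $|B|\le\eta n$.

\begin{claim}\label{cl:few}
No edge has both ends in $2^{(1+\eta)d}$ common Hamiltonian subsets.
\end{claim}
\noindent\emph{Proof.}
Otherwise, by \eqref{eq:edge}, some vertex $v$ of degree at most $d$ lies in that many Hamiltonian subsets. Delete $v$, and choose any new root if $v=x$. This lowers $\Phi$ by at most $(d+2)(\lambda+\mu)\le(d+2)2^{d+1}$, and lowers $c$ by more. So $G-v$ is a smaller counterexample.\hfill$\blacksquare$
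\smallskip

{\bf Case 1.} $n>1.15d$.
\smallskip

For a graph $F$, let $\df(F)=\sum_{v\in V(F)}\max\{0,d-d_F(v)\}$. The average degree of $F$ is at least $d-\df(F)/|F|$, and $\df(G)\le\eta dn$. Starting from $G$, repeatedly delete a vertex of degree less than $d/3$. Each deletion lowers $\df$ by more than $d/3$. So we end with a graph $F$ on $N\ge(1-3\eta)n\ge1.14d$ vertices such that $\delta(F)\ge d/3$ and $\df(F)\le\eta dn$. Let $j=\lfloor d/100\rfloor$, and note that $N-j-1\ge n/2$.
\smallskip

{\bf Case 1.1.} $F$ is not $(j+2)$-connected.
\smallskip

Delete at most $j+1$ vertices to disconnect $F$. What remains has average degree at least $d-2\eta d-j-1\ge0.9d$ and minimum degree at least $0.3d$. So it has two components with average degrees at least $0.9d$ and $0.3d$.

A connected graph with average degree at least $k>0$ has a block $F'$ with $2e(F')\ge k(|F'|-1)$. Then $|F'|\ge k$, so $F'$ has average degree at least $k-1$. Hence $G$ contains disjoint $2$-connected subgraphs $F_1,F_2$ with average degrees at least $0.9d-1$ and $0.3d-1$.

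As in~\cite{KLSS}, we join $F_1$ and $F_2$ by two disjoint paths of $G$ with no internal vertices in $F_1\cup F_2$. Applying Theorem~\ref{thm:path} in each $F_i$ gives at least $2^{1.2d-4}$ Hamiltonian subsets containing both joining paths. This contradicts Claim~\ref{cl:few}.
\smallskip

{\bf Case 1.2.} $F$ is $(j+2)$-connected.
\smallskip

Fix an edge $uy$ of $F$. Starting from $p_F(u,y)$, apply \eqref{eq:rec} for $j$ rounds. In each round, every term $p_{F'}(z,y)$ is replaced by
\[
p_{F'-z'}(z,y)+p_{F'-z}(z',y),
\]
where $z'\ne y$ is a neighbor of $z$ in $F'$. All the graphs that occur are $2$-connected, so $z'$ exists.

Deleting a vertex raises $\df$ by at most its degree. By \eqref{eq:edge}, one of $z,z'$ has degree at most $d$, and the other has degree at most $N$ in $F'$. So each round raises the mean of $\df$ over the terms by at most $(N+d)/2$. At the end we have $2^j$ terms, each for a graph on $N-j$ vertices. The mean of their average degrees is at least
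\[
d-\frac{\eta dn+j(N+d)/2}{N-j}\ge d-2\eta d-0.95j .
\]
By Theorem~\ref{thm:path} and convexity,
\[
p_F(u,y)\ge2^{\,d-1-2\eta d+0.05j}\ge2^{(1+\eta)d}+1 .
\]
All these sets other than $\{u,y\}$ are Hamiltonian, which contradicts Claim~\ref{cl:few}.
\smallskip

{\bf Case 2.} $d+1\le n\le1.15d$.
\smallskip

Let $A=V(G)\setminus B$. Then $|A|\ge0.999d$ and $|B|\le2\eta d$. Each vertex of $A$ is non-adjacent to at most $0.15d$ other vertices.

Let $B_2$ be the set of vertices of $B$ with at least $d/100$ neighbors in $A$, and put $U=A\cup B_2$. Greedily assign pairwise disjoint pairs $P_z\subseteq N(z)\cap A$ to vertices $z\in B\setminus B_2$ until no further vertex can receive one. Let $B_1$ be the set of vertices that receive a pair, and let $B_0=B\setminus(B_1\cup B_2)$.

Each vertex of $B_0$ has at most one neighbor in $A$ outside the chosen pairs. So at most $2|B|$ vertices of $A$ have a neighbor in $B_0$, and at least $d/2$ vertices of $A$ have none. There are at most $|B_1|d/100$ edges between $B_1$ and $A$, so one of the latter vertices has at most $|B_1|/50$ neighbors in $B_1$. As its degree is at least $d$, we obtain
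\begin{equation}\label{eq:U}
|U|\ge d+1-|B_1|/50 .
\end{equation}

\begin{claim}\label{cl:count}
$c(G)\ge(1-d^{-2})\,2^{|U|}(5/4)^{|B_1|}$.
\end{claim}
\noindent\emph{Proof.}
Fix $T\subseteq B_1$. Choose $S$ uniformly at random from the $2^{|U|-2|T|}$ subsets of $U$ that contain $P_z$ for all $z\in T$. By Chernoff's bound, with probability at least $1-d^{-2}$ we have $s:=|S\cap A|\ge0.4d$, and every vertex of $B_2$ has at least $d/300>2|B|$ neighbors in $S\cap A$.

In this event we can also choose pairs $P_z\subseteq N(z)\cap S\cap A$ for $z\in S\cap B_2$, so that the pairs $P_z$ with $z\in T\cup(S\cap B_2)$ are disjoint. Add these pairs as edges to $G[S\cap A]$. This graph has minimum degree at least $s-1-0.15d\ge(s+|B|)/2$. By Lemma~\ref{lem:posa}, it has a Hamilton cycle through all the pairs. Replacing each edge $P_z$ by the two-edge path through $z$ shows that $S\cup T$ is Hamiltonian in $G$. Summing over $T$ proves the claim.\hfill$\blacksquare$
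\smallskip

Suppose that $B_1\ne\emptyset$ or $|U|\ge d+2$. Since $(5/4)2^{-1/50}>1.2$, Claim~\ref{cl:count} and \eqref{eq:U} give $c(G)\ge1.19\cdot2^{d+1}>\lambda(n+M)$, contrary to \eqref{eq:ce}. Hence $B_1=\emptyset$, $|U|=d+1$ and $n=d+1+|B_0|$.

If $n'\ge1$, then $|B_0|\le n'+1$ gives
\[
\lambda(n+M-Mn')\le\lambda(d+3)\le(1-d^{-2})2^{d+1}\le c(G),
\]
again contrary to \eqref{eq:ce}. So $n'=0$, that is, $B\subseteq\{x\}$. The root has at least two neighbors, all in $A$. As $B_1=\emptyset$, the greedy choice shows that $x\notin B_0$. Thus $n=d+1$, and every vertex other than $x$ has degree $d$. Hence $G=K_{d+1}$ and $c(G)=\lambda(n+M)$, a final contradiction to \eqref{eq:ce}.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:min} determines $f(d)$ up to a factor $1+O(1/d)$, but it does not give the exact value. We have not optimized the constant $10^5$, and we expect the construction in Section~\ref{sec:min} to give the right one.

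\begin{conjecture}
$c(K_{d+1})/f(d)-d\to2$ as $d\to\infty$.
\end{conjecture}

Our proof treats blocks in which almost all vertices have degree at least $d$. For the conjecture, one would have to treat blocks in which only about half of them do. This calls for a counting version of the theorem of Li and Ning~\cite{LN}, who found long paths with prescribed ends under such a hypothesis.

\begin{thebibliography}{99}

\bibitem{CGL}
S.~Cambie, J.~Gao, and H.~Liu.
\newblock Many Hamiltonian subsets in large graphs with given density.
\newblock arXiv:2301.07467, 2023.

\bibitem{DKM}
N.~Dragani\'c, P.~Keevash, and A.~M\"uyesser.
\newblock Cyclic subsets in regular Dirac graphs.
\newblock arXiv:2503.01826, 2025.

\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai.
\newblock On maximal paths and circuits of graphs.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{Fan}
G.~Fan.
\newblock Long cycles and the codiameter of a graph, I.
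\newblock {\em J. Combin. Theory Ser. B}, 49:151--180, 1990.

\bibitem{GHLM}
J.~Gao, Q.~Huo, C.-H. Liu, and J.~Ma.
\newblock A unified proof of conjectures on cycle lengths in graphs.
\newblock {\em Int. Math. Res. Not. IMRN}, (10):7615--7653, 2022.

\bibitem{KLSS}
J.~Kim, H.~Liu, M.~Sharifzadeh, and K.~Staden.
\newblock Proof of Koml\'os's conjecture on Hamiltonian subsets.
\newblock {\em Proc. Lond. Math. Soc.}, 115:974--1013, 2017.

\bibitem{LN}
B.~Li and B.~Ning.
\newblock A strengthening of Erd\H{o}s--Gallai theorem and proof of Woodall's conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 146:76--95, 2021.

\bibitem{LWZ}
H.~Lin, G.~Wang, and W.~Zhou.
\newblock A strengthening on consecutive odd cycles in graphs of given minimum degree.
\newblock arXiv preprint, October 2024.

\bibitem{LNWY}
H.~Liu, M.~Niu, L.~Wang, and Z.~Yan.
\newblock Tight staircase bounds for cyclic subsets below Dirac's threshold.
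\newblock arXiv:2607.06551, 2026.

\bibitem{Posa}
L.~P\'osa.
\newblock On the circuits of finite graphs.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:355--361, 1963.

\bibitem{Tuza}
Zs.~Tuza.
\newblock Exponentially many distinguishable cycles in graphs.
\newblock {\em J. Combin. Inform. System Sci.}, 15:281--285, 1990.

\end{thebibliography}
\end{document}
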